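\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\s}{\mathsf{in}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\0}{\varnothing}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tH}{\widetilde{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}{Claim}[theo]
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}

\title{Searching for an Intruder: the Limits of the Isoperimetric Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

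\begin{document}

\begin{abstract}
An invisible intruder moves through a graph at speed at most one. The \emph{inspection number} is the least $k$ such that he can be caught by inspecting $k$ vertices per turn. The standard lower bound on it is isoperimetric: if $k$ inspections suffice, then every subgraph has sets of essentially every size with fewer than $k$ boundary vertices. Bernshteyn and Lee conjectured that this condition characterizes the inspection number. We show that it does not, even up to an arbitrary function, and we determine how badly it can fail. For every fixed $k\ge3$, the largest inspection number of a graph on at most $n$ vertices that satisfies the condition is $\Theta(\log n/\log\log n)$. This order is attained by trees of maximum degree $3$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, graphs are finite and simple, and logarithms are to base $2$. A basic goal in the study of a pursuit-evasion game is to identify the structures that let the evader escape. We consider this question for the following game, investigated by Bernshteyn and Lee \cite{BL}.

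\begin{defn}[Inspection Number]
An \textbf{intruder} is hidden at a vertex of a graph $G$. On each turn, a \textbf{searcher} inspects at most $k$ vertices of her choice and wins if the intruder is at one of them. The intruder then stays put or crosses one edge, unseen by the searcher. The \textbf{inspection number} $\s(G)$ is the least $k$ for which some finite sequence of inspections wins against every behavior of the intruder.
\end{defn}

The same parameter is called the firefighter number in \cite{ASS}. Forcing the intruder to move gives the Hunters \& Rabbit game \cite{BW,Has,AFGP}. We always have $\s(G)\le\pw(G)+1$, where $\pw$ denotes pathwidth, but graphs with inspection number $3$ can have arbitrarily large pathwidth \cite{BL}. The reason is that the intruder needs time to cross a long path, and the searcher can use that time elsewhere. The classical obstructions to small pathwidth therefore do not apply.

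What takes their place is isoperimetry. The set of cleared vertices can only grow when its boundary is small, so a successful search passes through sets of almost every size that have small boundary. We give the resulting bound a name. Here $\partial_H(C)$ is the set of vertices of $C$ with a neighbor in $V(H)\setminus C$.

\begin{defn}[Boundary Number]\label{defn:bd}
The \textbf{boundary number} $\bd(G)$ is the least $k$ with the following property: for every subgraph $H\subseteq G$ and every integer $1\le i\le|V(H)|$, there is a set $C\subseteq V(H)$ with $|\partial_H(C)|<k$ and $i-k<|C|<i$.
\end{defn}

By \cite[Proposition 3.1]{BL}, $\bd(G)\le\s(G)$ whenever $G$ has an edge. This inequality underlies the lower bounds in \cite{BL} for grids, trees, and subdivisions. Arguments of the same kind are used for trees in \cite{GM,ASS} and for hypercubes in \cite{BG}. In related work, Buffi\`ere, Campbell, Hendrey, and Oum \cite{BCHO} derive lower bounds from \emph{balanced minors}, in which all branch sets have the same size. Bernshteyn and Lee end their paper by conjecturing that isoperimetry is the only obstacle.

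\begin{prob}[{\cite[Problem 10.5]{BL}}]\label{prob:BL}
Does $\s(G)>k$ imply $\bd(G)>k$?
\end{prob}

Two later results bear on this problem. Althoetmar, Schade, and Sch\"urenberg \cite{ASS} sharpened the criterion for subsets of $G$ itself, and observed that it can be arbitrarily far from the truth; Problem~\ref{prob:BL}, however, allows one to pass to a subgraph. Ben-Ameur and Maddaloni \cite{BM} proved that deciding whether $\s(G)\le k$ is PSPACE-complete, so exact equality would collapse the polynomial hierarchy. This leaves open every approximate form of the conjecture, even $\s(G)\le\bd(G)+1$. Our first theorem rules out all of them.

\begin{theo}\label{theo:lower}
As $n\to\infty$, there are trees $T$ of maximum degree $3$ on at most $n$ vertices with
\[
\bd(T)\le3\qquad\text{and}\qquad\s(T)\ge\Big(\frac12-o(1)\Big)\frac{\log n}{\log\log n}.
\]
More generally, for each fixed integer $a\ge1$, there are graphs $G$ on at most $n$ vertices with $\bd(G)\le2a+1$ and $\s(G)\ge(a/2-o(1))\log n/\log\log n$.
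\end{theo}

Thus the answer to Problem~\ref{prob:BL} is negative for every $k\ge3$. It is positive for $k=2$: a graph of pathwidth at least $2$ contains a cycle or a claw with each edge subdivided once, and these violate the condition in Definition~\ref{defn:bd} for $i=3$ and $i=5$ respectively. Our trees also exclude a fixed binary tree as a balanced minor (see \S\ref{sec:models}).

The proof uses a different obstacle. Among many disjoint connected sets of size $M$, only $O(k\log M)$ can be in the process of being cleared at any one time. If many such sets hang from a short path, the searcher cannot afford to leave that path unattended, however long the sets are.

Our second theorem shows that no graph behaves substantially worse. We write $\tw$ for treewidth.

\begin{theo}\label{theo:upper}
There is an absolute constant $C$ such that every graph $G$ on $n\ge4$ vertices satisfies
\[
\s(G)\ \le\ C\,(\tw(G)+1)\,\bd(G)\,\frac{\log n}{\log\log n}\ \le\ 15\,C\,\bd(G)^2\,\frac{\log n}{\log\log n}.
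\]
\end{theo}

\begin{corl}
For each fixed $k\ge3$, the largest inspection number of a graph $G$ with at most $n$ vertices and $\bd(G)\le k$ is $\Theta(\log n/\log\log n)$. For each fixed $w\ge1$, the largest ratio $\s(G)/\bd(G)$ among graphs with at most $n$ vertices and treewidth at most $w$ has the same order.
\end{corl}

The weaker estimate $\s(G)=O(\bd(G)\log n)$ follows by way of pathwidth from a theorem of Dvo\v{r}\'ak and Norin \cite{DN} (see \S\ref{subsec:tw}). To go below it, we exploit the intruder's bounded speed. We break the graph into much smaller pieces by guarding a few vertices and letting the pieces overlap wherever they meet along long paths. The overlaps hold back the intruder only if the search is fast, and they also slow the search down, as they are searched more than once. The main point is that this cost can be recovered: a graph in which overlaps are needed has many vertices that can be cleared unusually cheaply.

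Here is a plan of what follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and relates the boundary number to treewidth.
\item Section~\ref{sec:lower} proves Theorem~\ref{theo:lower}.
\item Section~\ref{sec:models} describes a configuration that forces the boundary number to be large.
\item Section~\ref{sec:scaffolds} decomposes graphs that avoid this configuration.
\item Section~\ref{sec:search} turns the decomposition into a search and proves Theorem~\ref{theo:upper}.
\item Section~\ref{sec:further} lists some questions that remain open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph-theoretic notation}

We write $|H|$ for $|V(H)|$. A set of vertices is \textbf{connected} if it is nonempty and induces a connected subgraph, and we identify components with their vertex sets. By $N_H(C)$ we mean the set of vertices outside $C$ with a neighbor in $C$, and $B_H(u,\rho)$ is the ball of radius $\rho$ around $u$. Tree and path decompositions have their usual meaning; in particular, every vertex lies in some bag.

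In Definition~\ref{defn:bd} it is enough to consider connected subgraphs $H$. Indeed, in a disconnected $H$ we may take whole components as long as their total size stays below $i$, and then apply the property to the next component.

\subsection{Searches}

As in \cite{BL}, a \textbf{$k$-search} on $G$ is a sequence $(S_1,\dots,S_\ell)$ of sets of at most $k$ vertices. A \textbf{trajectory} is a sequence of vertices in which consecutive terms are equal or adjacent. The search is \textbf{successful} if every trajectory $(u_1,\dots,u_\ell)$ has $u_t\in S_t$ for some $t$. Thus $\s(G)$ is the least $k$ for which a successful $k$-search exists.

The set $\PC_t$ of \textbf{pre-cleared} vertices consists of the places where an uncaught intruder cannot be just after the $t$th inspection. It is given by
\begin{equation}\label{eq:PC}
\PC_0=\0,\qquad \PC_{t+1}=\big(\PC_t\setminus\partial_G(\PC_t)\big)\cup S_{t+1},
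\end{equation}
and the search is successful exactly when $\PC_\ell=V(G)$.

\subsection{Treewidth}\label{subsec:tw}

A \textbf{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \textbf{order} is $|A\cap B|$, and it is \textbf{balanced} if $|A\setminus B|$ and $|B\setminus A|$ are at most $2|H|/3$.

\begin{theo}[Dvo\v{r}\'ak--Norin \cite{DN}]\label{theo:DN}
If every subgraph of $G$ has a balanced separation of order at most $a$, then $\tw(G)\le15a$.
\end{theo}

Chen \cite{Chen} recently lowered $15$ to the optimal value $4$; any constant is enough for us.

\begin{lemma}\label{lemma:tw}
Every nonempty graph $G$ satisfies $\tw(G)+1\le15\,\bd(G)$.
\end{lemma}
\begin{proof}
Let $b=\bd(G)$, and let $H\subseteq G$ have $m$ vertices. If $m\le3(b-1)$, then $(V(H),B)$ is a balanced separation of order at most $b-1$ for any $B$ of size $\lceil m/3\rceil$. Otherwise, take $i=\lfloor2m/3\rfloor+1$ in Definition~\ref{defn:bd}. The resulting set has $m/3<|C|\le2m/3$, so $(C,(V(H)\setminus C)\cup\partial_H(C))$ is balanced and has order at most $b-1$. Now apply Theorem~\ref{theo:DN}.
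\end{proof}

We also recall that $\pw(G)=O((\tw(G)+1)\log n)$ for graphs on $n\ge2$ vertices \cite{Bod}. Together with \cite[Theorem 4.5]{BL}, this gives
\begin{equation}\label{eq:trivial}
\s(G)\le\pw(G)+1=O\big((\tw(G)+1)\log n\big).
\end{equation}

\section{Trees with small boundaries and large inspection number}\label{sec:lower}

\subsection{The construction}

Fix integers $a\ge1$ and $N\ge2$. The case $a=1$ already refutes the conjecture.

\begin{defn}[The Trees $T_j$]
Let $T_0$ be a path on $N^2$ vertices, rooted at one end. To build $T_j$, start with a path $x_1\dots x_N$, called the \textbf{spine}, and make $x_1$ the root. For each $i$, add a new copy of $T_{j-1}$ and a new path on $a|T_{j-1}|$ vertices, called a \textbf{stem}. Join the first vertex of the stem to $x_i$ and the last one to the root of the copy. The stem and the copy together form a \textbf{branch}. The \textbf{comb} of $T_j$ is the connected set of size $2N$ formed by the spine and the first vertices of these $N$ stems.
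\end{defn}

These trees have maximum degree at most $3$. Since $|T_j|\le3aN|T_{j-1}|$, we have $|T_j|\le(3aN)^{j+2}$. Let $T_j\boxtimes K_a$ be the graph obtained by replacing each vertex of $T_j$ with a clique of size $a$ and each edge with a complete bipartite graph.

\begin{lemma}\label{lemma:small}
$\bd(T_j\boxtimes K_a)\le2a+1$.
\end{lemma}
\begin{proof}
Let $H$ be a connected subgraph and let $T'$ be its projection, a subtree of $T_j$. The \emph{weight} of a vertex of $T'$ is the number of vertices of $H$ that project to it; this is between $1$ and $a$. Call $Y\subseteq V(T')$ \emph{cheap} if $|\partial_{T'}(Y)|\le2$. The preimage of a cheap set has at most $2a$ boundary vertices in $H$. So it suffices to show that the weights of the cheap sets, in increasing order, run from $0$ to $|H|$ with gaps of at most $a$.

If $T'$ meets none of the spines used in the recursive construction, then it is a path, and we use its initial segments. Otherwise, among the spines it meets, take the one nearest to the root. Let $y_1,\dots,y_p$ be the vertices of $T'$ on this spine, in order. The rest of $T'$ consists of a path $Y_0$ in the stem above $y_1$ and, for each $i\ge1$, a set $Y_i$ in the branch at $y_i$. Any of these may be empty.

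For $i\ge1$, at least half of the weight of $Y_i$ lies on the stem of its branch. Indeed, if $Y_i$ reaches the copy below the stem, then it contains the whole stem, which has $a$ times as many vertices as the copy. Hence the initial segments of the stem within $Y_i$, together with their complements in $Y_i$, have weights that run from $0$ to the weight of $Y_i$ with gaps of at most $a$. If $Z$ is any of these sets, then
\[
Y_0\cup\dots\cup Y_{i-1}\cup\{y_1,\dots,y_i\}\cup Z
\]
is cheap, because its boundary contains at most $y_i$ and one vertex of $Z$. These sets and the segments of $Y_0$ that start at its top end have the required weights.
\end{proof}

\subsection{Clearing many sets}

In this subsection, fix a $k$-search on an arbitrary graph. At time $t$, a connected set $U$ is \textbf{clean} if $U\subseteq\PC_t$, \textbf{dirty} if $U\cap\PC_t=\0$, and \textbf{mixed} otherwise. For $s\le t$, let
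\[
\sigma(U;s,t)=\sum_{\tau=s+1}^t|S_\tau\cap U|.
\]
Summed over disjoint sets $U$, these numbers give at most $k(t-s)$.

\begin{lemma}\label{lemma:cost}
Let $U$ be connected and let $s<t$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $U$ is dirty at time $s$ and clean at time $t$, then $\sigma(U;s,t)\ge|U|$.
\item If $U$ is mixed throughout $[s,t]$, then $\sigma(U;s,t)\ge t-s-|U|$.
\item If $U$ is dirty at time $s$ and mixed throughout $[s+1,t]$, or mixed throughout $[s,t-1]$ and clean at time $t$, then $\sigma(U;s,t)\ge t-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ is mixed at time $\tau$, then it contains a boundary vertex of $\PC_\tau$. Let $\mu$ be the number of times in $[s,t-1]$ at which $U$ is mixed. By \eqref{eq:PC},
\[
\sigma(U;s,t)\ge\mu+|\PC_t\cap U|-|\PC_s\cap U|,
\]
and all three statements follow.
\end{proof}

The next lemma is the heart of the lower bound. It says that, although the search need not be monotonic, some set is cleared strictly ``in the middle'' of the others.

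\begin{lemma}\label{lemma:middle}
Let $U_1,\dots,U_N$ be disjoint connected sets of size $M$, where $N\ge12k(\log M+5)$. Suppose they are all dirty at time $s$ and all clean at time $t>s$. Then there are an index $i$ and times $s\le s'<t'\le t$ such that:
\begin{itemize}
\item $U_i$ is dirty at time $s'$ and clean at time $t'$;
\item at every time in $[s',t']$, at least one of the sets is clean and at least one is dirty.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose one of the sets is mixed at a time $\tau\in[s,t]$. Let $\tau^-$ be the last earlier time, and $\tau^+$ the first later time, at which it is not mixed. Both lie in $[s,t]$. Call the set \emph{fading} at time $\tau$ if it is clean at $\tau^-$, dirty at $\tau^+$, and $\tau-\tau^-\le2M$. Call all other mixed sets \emph{exceptional}.

\begin{claim}
At any time $\tau\in[s,t]$, at most $E=4k(\log M+4)$ sets are exceptional.
\end{claim}

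A set with $\tau-\tau^->2M$ has $\sigma(U;\tau-2M,\tau)\ge M$ by Lemma~\ref{lemma:cost}(b), so there are at most $2k$ such sets. Likewise, at most $2k$ sets have $\tau^+-\tau>2M$. For each remaining exceptional set, there is an integer $0\le p\le\lceil\log 2M\rceil$ such that either
\begin{itemize}
\item the set is dirty at $\tau^-$ and $2^{p-1}<\tau-\tau^-\le2^p$, or
\item the set is clean at $\tau^+$ and $2^{p-1}<\tau^+-\tau\le2^p$.
\end{itemize}
By Lemma~\ref{lemma:cost}(c), it receives more than $2^{p-1}$ inspections during $(\tau-2^p,\tau]$ in the first case, and during $(\tau,\tau+2^p]$ in the second. So each case accounts for at most $2k$ sets per value of $p$. There are at most $\log M+3$ values of $p$, and the claim follows.

\smallskip
Let $t_2$ be the first time in $[s,t]$ at which no set is dirty, and put $t_1=\max\{s,t_2-2M\}$. Then $t_1<t_2$. At time $t_2$, at least $N-E$ sets are clean or fading, and each of them is clean at some time in $[t_1,t_2]$. If such a set is dirty or fading at time $t_1$, then it goes from dirty to clean within $[t_1,t_2]$. By Lemma~\ref{lemma:cost}(a), this happens for at most $2k$ sets. At most $E$ sets are exceptional at time $t_1$. Therefore the number of sets that are clean at time $t_1$ is at least
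\[
N-2E-2k>E+k.
\]

Let $t_0$ be the last time in $[s,t_1]$ at which no set is clean, so $t_0<t_1$. Throughout $[t_0+1,t_1]$, some set is clean and some set is dirty. At time $t_0+1$, at most $k$ sets are clean, since each of them has just been inspected, and at most $E$ are exceptional. Hence some $U_i$ is clean at time $t_1$ but dirty or fading at time $t_0+1$. This set is dirty at some time $s'\in[t_0+1,t_1-1]$, and we take $t'=t_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:lower}}

Fix $a$, let $k$ be large, and put $N=\lceil(k\log k)^2\rceil$ and $T=T_{k+1}$. Then
\[
\log|T|\le(k+3)\log(3aN)=(2+o(1))\,k\log k.
\]
In particular, $N\ge12k(\log|T|+5)$ and $N>2k(k+1)$.

Suppose $T$ has a successful $k$-search. Consider a copy of $T_j$ with $j\ge1$ that is dirty at the start of some time interval and clean at its end. Apply Lemma~\ref{lemma:middle} to its branches. We obtain a subinterval during which a copy of $T_{j-1}$ goes from dirty to clean. Throughout this subinterval the comb of $T_j$ is mixed, as it meets both a clean branch and a dirty one.

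Starting from $T$ and the whole search, we repeat this $k+1$ times. The result is an interval $[s,t]$ throughout which $k+1$ disjoint combs are mixed, and during which a copy of $T_0$ goes from dirty to clean. By Lemma~\ref{lemma:cost}(b),
\[
k(t-s)\ge(k+1)(t-s-2N),\qquad\text{that is,}\qquad t-s\le2N(k+1).
\]
But Lemma~\ref{lemma:cost}(a) gives $t-s\ge N^2/k>2N(k+1)$, a contradiction. Thus $\s(T)>k$.

Now let $G=T\boxtimes K_a$. Given a successful search on $G$, inspect a vertex of $T$ whenever its entire clique is inspected. A trajectory that evades this search on $T$ would give one that evades the search on $G$, by choosing an uninspected vertex in each clique. Hence $\s(G)\ge a\,\s(T)>ak$, while $\bd(G)\le2a+1$ by Lemma~\ref{lemma:small}. Finally, we can ensure $|G|\le n$ with $k=(1/2-o(1))\log n/\log\log n$. \qed

\section{Bottom-heavy trees have large boundary number}\label{sec:models}

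We turn to Theorem~\ref{theo:upper}. Apart from bounding treewidth, the boundary number will only be used to exclude the following configuration.

\begin{defn}[Models]
A \textbf{model of height $h$} in a graph is a family of disjoint connected sets $W_x$, indexed by the nodes of the complete binary tree with $2^h$ leaves, such that $W_x$ and $W_y$ are joined by an edge whenever $x$ and $y$ are adjacent. It is \textbf{bottom-heavy} if all the leaf sets have the same size $L$ and the other sets have at most $L$ vertices in total.
\end{defn}

The next proof adapts the binary-digit arguments of \cite{GM,BL,ASS}.

\begin{lemma}\label{lemma:barrier}
If $G$ has a bottom-heavy model of height $h\ge1$, then $h<10\,\bd(G)$.
\end{lemma}
\begin{proof}
Let $b=\bd(G)$, and let $H$ be the subgraph induced by the model. Let $\alpha$ be the integer with $h$ binary digits $1010\dots$. There is a set $C\subseteq V(H)$ with $|\partial_H(C)|\le b-1$ and $\alpha L-b<|C|<\alpha L$.

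Color a node $x$ black if $W_x\subseteq C$ and white otherwise. Let $Z$ be the set of nodes $x$ such that $W_x$ meets $\partial_H(C)$, so $|Z|\le b-1$. If $x\notin Z$ is white, then $W_x\cap C=\0$. It follows that each tree edge whose ends have different colors has an end in $Z$, so there are at most $3(b-1)$ such edges. Let $\beta$ be the number of black leaves. Adding up the color changes along the paths from the root, we see that $\beta$ is congruent modulo $2^h$ to a sum of at most $3(b-1)$ terms $\pm2^j$.

We also have $\beta L\le|C|\le(\beta+b)L$, and so $0<\alpha-\beta<2b$. Hence $\alpha$ is congruent modulo $2^h$ to a sum of at most $5b-4$ terms $\pm2^j$. Adding such a term to an $h$-digit binary word flips one block of consecutive digits. This changes the number of unequal adjacent pairs of digits by at most $2$. The word $0$ has no such pairs and $\alpha$ has $h-1$, so $h-1\le10b-8$.
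\end{proof}

A model of height $2h$ whose sets all have the same size yields a bottom-heavy model of height $h$: merge each subtree rooted at depth $h$ into one set. So the trees of Theorem~\ref{theo:lower} do not contain the complete binary tree of height $60$ as a balanced minor.

\section{Building scaffolds}\label{sec:scaffolds}

\subsection{Scaffolds}

The following notion describes a set that the searcher can sweep while handling the remaining components one at a time. Decompositions of this kind also appear in \cite{HLMR}.

\begin{defn}[Scaffolds]
A set $X\subseteq V(H)$ is a \textbf{$p$-scaffold} of $H$ if $H[X]$ has a path decomposition $(B_1,\dots,B_J)$, with $J\ge1$ and all bags of size at most $p$, such that for each component $C$ of $H-X$ some bag contains $N_H(C)$. We \textbf{assign} $C$ to one such bag.
\end{defn}

In particular, every set $X$, including the empty set, is an $|X|$-scaffold.

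\begin{lemma}\label{lemma:nest}
Let $X$ be a $p$-scaffold of $H$, and let $X_C$ be a $p'$-scaffold of $H[C]$ for each component $C$ of $H-X$. Then $X\cup\bigcup_CX_C$ is a $(p+p')$-scaffold of $H$.
\end{lemma}
\begin{proof}
After each bag $B_j$, and for each component $C$ assigned to it in turn, insert the bags $B_j\cup B'$, where $B'$ runs through the bags for $X_C$ in order.
\end{proof}

\subsection{A scaffold or a binary tree}

Groenland, Joret, Nadara, and Walczak \cite{GJNW} proved that a graph of small treewidth either has small pathwidth or contains a subdivision of a tall binary tree. We need a variant that controls both the leaves of the tree and the vertices in the bags. The families $\F_j$ below, and the way a binary tree is extracted from them, are adapted from their paper.

\begin{prop}\label{prop:dichotomy}
Let $\Gamma$ be a graph and let $X_0\subseteq V(\Gamma)$ be a set whose complement is independent. Suppose $\Gamma$ has a tree decomposition in which every bag contains at most $t$ vertices of $X_0$ and every vertex outside $X_0$ lies in exactly one bag. Let $\F_0$ be a family of connected sets, each meeting $X_0$, that is closed under taking connected supersets. Then, for each $h\ge0$, one of the following holds:
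\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $\Gamma$ has a model of height $h$ whose leaf sets belong to $\F_0$;
\item $\Gamma$ has a $3th$-scaffold $X\subseteq X_0$ such that no component of $\Gamma-X$ belongs to $\F_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\F_{j+1}$ consist of the connected sets $K$ that contain three disjoint members of $\F_j$, any two of which are joined by a path in $K$ avoiding the third. Each $\F_j$ is closed under connected supersets, and its members meet $X_0$.

\begin{claim}\label{claim:model}
If $u\in K\in\F_j$, then $K$ contains a model of height $j$ whose leaf sets are in $\F_0$ and whose root set contains $u$.
\end{claim}

For $j=0$, take $K$ itself. For $j\ge1$, let $F_1,F_2,F_3\in\F_{j-1}$ be as in the definition. Number them so that a shortest path in $K$ from $u$ to their union ends in $F_3$. The component of $\Gamma[K\setminus(F_1\cup F_2)]$ that contains $F_3$ also contains $u$, and it has neighbors $u_1\in F_1$ and $u_2\in F_2$. Use it as the root set, and apply induction to $u_1\in F_1$ and $u_2\in F_2$.

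\begin{claim}\label{claim:sweep}
If $K$ is connected and $K\notin\F_{j+1}$, then $\Gamma[K]$ has a $3t$-scaffold $X\subseteq X_0$ such that no component of $\Gamma[K\setminus X]$ is in $\F_j$.
\end{claim}

Root the tree decomposition. For a node $z$, let $B_z$ be its bag, and let $V_z$ be the union of the bags at $z$ and its descendants. Put $K_1=K$, and repeat the following step while $K_i$ contains a member of $\F_j$. Choose a lowest node $z$ such that $K_i\cap V_z$ contains a member of $\F_j$. Let $F_i$ be a component of $\Gamma[K_i\cap V_z]$ that contains one, so $F_i\in\F_j$. Set
\[
X_i=F_i\cap B_z\cap X_0,\qquad K_{i+1}=K_i\setminus F_i.
\]
Let $X=\bigcup_iX_i$, and let $K_\ast$ be what is left of $K$ at the end. If no step is taken, then $X=\0$ works, so assume otherwise.

First, $F_i\setminus X_i$ contains no member of $\F_j$. Indeed, a vertex of $B_z\setminus X_0$ has all its neighbors in $B_z\cap X_0$, and it does not form a member by itself. A member inside $F_i\setminus X_i$ would therefore avoid $B_z$. It would then lie in $V_{z'}$ for a child $z'$ of $z$, contrary to the choice of $z$.

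Second, a vertex of $F_i\setminus X_i$ appears only in bags at $z$ or below. Its neighbors in $K_i$ thus lie in $F_i$, and it has none in $K_{i+1}$. Consequently, each component of $\Gamma[K\setminus X]$ lies in a single set $F_i\setminus X_i$ or in $K_\ast$, and so it is not in $\F_j$.

It remains to order the sets $X_i$. Define a graph $\Delta$ on the sets $F_i$, in which two of them are adjacent if some path in $K$ joins them and avoids all the others. As $K$ is connected, so is $\Delta$. If $\Delta$ had a cycle or a vertex of degree at least $3$, it would have three vertices any two of which are joined by a path avoiding the third. This would put $K$ in $\F_{j+1}$. So $\Delta$ is a path, and we renumber the sets along it.

Take the bags $X_{i-1}\cup X_i\cup X_{i+1}$, with undefined terms empty. They form a path decomposition of $\Gamma[X]$. A component of $\Gamma[K\setminus X]$ inside $F_i$ has all its neighbors in $K$ in the $i$th bag. For a component inside $K_\ast$, the sets $F_i$ adjacent to it are pairwise adjacent in $\Delta$, so its neighbors lie in one bag as well. This proves the claim.

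\smallskip
By Claim~\ref{claim:sweep}, Lemma~\ref{lemma:nest}, and induction on $j$, every connected set $K\notin\F_j$ has a $3tj$-scaffold inside $X_0$ that leaves no component in $\F_0$. If some component of $\Gamma$ is in $\F_h$, then (1) holds by Claim~\ref{claim:model}. Otherwise, the union of these scaffolds over the components of $\Gamma$ gives (2).
\end{proof}

\subsection{Unfoldings}

A model found by Proposition~\ref{prop:dichotomy} need not contain a bottom-heavy one, since its leaves may be far apart. We therefore cut all long connections first, and compensate by duplicating the vertices near the cuts.

\begin{defn}[Unfoldings]
An \textbf{$r$-unfolding} of $H$ is a graph $\tH$ with a homomorphism $\varphi\colon\tH\to H$ such that every walk in $H$ with at most $r$ edges is the image of a walk in $\tH$.
\end{defn}

We start from a standard fact about tree decompositions.

\begin{lemma}\label{lemma:X0}
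Let $H$ have $m$ vertices and treewidth less than $w$, and let $q\ge2$. There is a set $X_0$ of size at most $2qw$ such that each component of $H-X_0$ has at most $m/q$ vertices. Moreover, $H[X_0]$ has a tree decomposition with bags of size at most $2w$ in which the neighborhood of each such component lies in a bag.
\end{lemma}
\begin{proof}
Root a tree decomposition of $H$ with bags of size at most $w$. As long as possible, mark a lowest node such that the bags at and below it contain more than $m/q$ undiscarded vertices, and discard those vertices. At most $q$ nodes are marked.

Let $C$ be a connected set avoiding the marked bags. The nodes whose bags meet $C$ form a subtree of unmarked nodes; let $z$ be its top node. No vertex of $C$ is discarded until an ancestor of $z$ is marked. At that moment, or at the end if it never comes, at most $m/q$ undiscarded vertices appear at or below $z$. Hence $|C|\le m/q$.

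Now mark the lowest common ancestor of every two marked nodes too. There are then at most $2q$ marked nodes, and each component of the unmarked part of the tree has at most two marked neighbors. Let $X_0$ be the union of the marked bags. Contract each unmarked component to one node, whose bag is the union of the bags of its marked neighbors. This is the required decomposition of $H[X_0]$.
\end{proof}

From here until the end of \S\ref{subsec:recursion}, fix positive integers $w$, $h$, and $q\ge32w$, and put
\[
v=q^{16},\qquad p=6wh.
\]
Fix also a graph $G$ of treewidth less than $w$ that has no bottom-heavy model of height $h$. Call a graph $H$ \textbf{slender} if it has a $q^4$-scaffold with at least $|H|/q^4$ vertices.

\begin{prop}\label{prop:unfold}
Let $H$ be a connected subgraph of $G$ with $m>v$ vertices, and let $r=\lceil4m/v\rceil$. Then $H$ has an $r$-unfolding $\tH$ such that:
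\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $|\tH|\le(1+q^{-9})m$, and $|\tH|=m$ unless $H$ is slender;
\item $\tH$ has a $p$-scaffold $X$ such that each component of $\tH-X$ has at most $2m/q$ vertices.
\end{enumerate}
\end{prop}
\begin{proof}
Take $X_0$ from Lemma~\ref{lemma:X0} and put $R=m/q^3$. Note that $|X_0|\le q^2$ and $r\le5m/v$.

\smallskip
\textbf{Step 1: cores and hulls.} We partition $H-X_0$ by ball growing, as in the sparse covers of Awerbuch and Peleg \cite{AP}. Start with $J=H-X_0$. While $J$ is nonempty, pick $u\in V(J)$ and an integer $\rho\in[R/2,R]$ such that $K=B_J(u,\rho)$ and $K^+=B_J(u,\rho+r)$ satisfy
\begin{equation}\label{eq:ball}
N_H(K^+)\cap X_0=N_H(K)\cap X_0\qquad\text{and}\qquad|K^+\setminus K|\le\frac{m}{2q^{12}}.
\end{equation}
Call $K$ a \emph{core} and $K^+$ its \emph{hull}, and delete $K$ from $J$.

Such a $\rho$ exists. The interval $[R/2,R]$ contains at least $q^{13}/10-1\ge3q^{12}$ multiples of $r$, and the corresponding sets $K^+\setminus K$ are disjoint. The first condition in \eqref{eq:ball} fails for at most $|X_0|$ of them, and the second for fewer than $2q^{12}$.

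Let $\tH$ consist of $H[X_0]$ and a separate copy of $H[K^+]$ for each core $K$. Join a copy of a vertex $y$ to $x\in X_0$ whenever $xy\in E(H)$. Let $\varphi$ be the natural projection.

Consider a walk in $H-X_0$ with at most $r$ edges, and let $K$ be the earliest core that it meets. The whole walk was in $J$ when $K$ was chosen, so it lies in $K^+$. We can therefore lift any walk in $H$ with at most $r$ edges, by lifting each of its maximal subwalks outside $X_0$ to the copy of one hull. Thus $\tH$ is an $r$-unfolding.

\smallskip
\textbf{Step 2: the size of $\tH$.} If $K^+\ne K$, then $|K|>R/2$. There are at most $2q^3$ such cores, so \eqref{eq:ball} gives $|\tH|-m\le m/q^9$.

If every component of $H-X_0$ has diameter at most $R/2$, then the cores are these components and $|\tH|=m$. Otherwise, some component $C$ has a vertex with more than $R/2$ nonempty distance layers in $H[C]$. Fewer than $R/4$ of these layers have more than $4q^3$ vertices. The union of the other layers has at least $R/4\ge m/q^4$ vertices. It is an $8q^3$-scaffold of $H[C]$, with a bag for every two successive chosen layers. By Lemma~\ref{lemma:nest}, adding $X_0$ gives a $q^4$-scaffold of $H$, so $H$ is slender. This proves (1).

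\smallskip
\textbf{Step 3: the scaffold.} Let $\Gamma$ be obtained from $\tH$ by contracting the copy of each hull to a vertex. By \eqref{eq:ball}, $\Gamma$ is also obtained from $H$ by contracting each core and deleting the edges between different cores. Give each vertex of $X_0$ weight $1$ and each contracted core $K$ weight $|K|$. Let $\F_0$ be the family of connected sets in $\Gamma$ of weight more than $m/q$. Every such set meets $X_0$, as the cores are pairwise nonadjacent in $\Gamma$ and have weight at most $m/q$.

In the decomposition from Lemma~\ref{lemma:X0}, add each contracted core to one bag containing its neighborhood. Then Proposition~\ref{prop:dichotomy} applies with $t=2w$. If its second outcome holds, then $X\subseteq X_0$ is also a $p$-scaffold of $\tH$. Each component of $\tH-X$ has at most $m/q+(|\tH|-m)\le2m/q$ vertices, as required.

Suppose instead that the first outcome holds. Expanding the cores gives a model $(W_x)$ of height $h$ in $H$ whose leaf sets have at least $L=\lceil m/q\rceil$ vertices. For each edge of the binary tree, select one edge of $H$ between the two corresponding sets. Shrink each leaf set to a connected set of size exactly $L$ that contains the end of its selected edge.

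Now let $x$ be a non-leaf node, and put $a_x=|W_x\cap X_0|$. A path of $\Gamma$ within the contraction of $W_x$ visits at most $a_x+1$ cores, and each core has radius at most $R$. So any two vertices of $W_x$ are joined in $H[W_x]$ by a path with at most $(a_x+1)(2R+2)$ vertices. Replace $W_x$ by a union of at most two such paths that connects the ends of its selected edges. There are fewer than $|X_0|$ non-leaf nodes, since each of the $2^h$ original leaf sets meets $X_0$. The total size of the new non-leaf sets is therefore at most
\[
2(2R+2)\cdot2|X_0|\le16R\cdot2qw=\frac{32wm}{q^2}\le L.
\]
We have found a bottom-heavy model of height $h$ in $G$, a contradiction.
\end{proof}

\section{Searching along scaffolds}\label{sec:search}

\subsection{Schedules}

To keep exact track of time, we let the searcher add one vertex per step and slow the intruder down by the factor $v$.

\begin{defn}[Schedules]
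A \textbf{schedule} on $H$ is a nonempty sequence $(A_1,\dots,A_\ell)$ of vertex sets such that $|A_\tau\setminus A_{\tau-1}|\le1$ for all $\tau$, where $A_0=\0$. Its \textbf{length} is $\ell$ and its \textbf{width} is $\max_\tau|A_\tau|$. A trajectory $(u_1,\dots,u_\ell)$ is \textbf{slow} if any two indices $\tau$ with $u_\tau\ne u_{\tau+1}$ differ by at least $v$. The schedule is \textbf{winning} if every slow trajectory has $u_\tau\in A_\tau$ for some $\tau$.
\end{defn}

\begin{lemma}\label{lemma:convert}
If $H$ has a winning schedule of width at most $g$, then $\s(H)\le g+v$.
\end{lemma}
\begin{proof}
Split the schedule into blocks of $v$ steps, the last possibly shorter. On turn $t$, inspect the union of the sets in the $t$th block, which has at most $g+v$ vertices. If a trajectory evaded this search, then repeating its $t$th term throughout the $t$th block would give a slow trajectory that evades the schedule.
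\end{proof}

\subsection{Combining schedules}

The next lemma uses long connections as delays, an idea that is central to the searches in \cite[\S9]{BL}.

\begin{lemma}\label{lemma:combine}
Let $\varphi\colon\tH\to H$ be an $r$-unfolding of a nonempty graph, and let $X$ be a $p'$-scaffold of $\tH$. Suppose that for each component $C$ of $\tH-X$, the graph $H[\varphi(C)]$ has a winning schedule of width at most $g$ and length $\ell_C$. Put $\ell=|X|+\sum_C\ell_C$. If $\ell\le rv$, then $H$ has a winning schedule of width at most $g+p'$ and length $\ell$.
\end{lemma}

The identity map is an $r$-unfolding for every $r$, so in that case there is no restriction on $\ell$.

\begin{proof}
Let $B_1,\dots,B_J$ be the bags of the scaffold, and put $B_0=\0$. We proceed in stages, \emph{holding} certain vertices of $X$. Stage $j$ starts with $B_{j-1}\cap B_j$ held. We add the other vertices of $B_j$, one per step. Then, while holding $B_j$, we run the schedules for the components assigned to $B_j$, one after another. At each step, $A_\tau$ consists of the images of the held vertices and the current set of the running schedule, if there is one. This is a schedule of width at most $g+p'$ and length $\ell$.

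For $x\in X$, let $I(x)$ be the interval of steps during which $x$ is held. For $x$ in a component $C$, let $I(x)$ be the interval during which the schedule for $C$ runs. Adjacent vertices of $\tH$ have intersecting intervals.

Suppose a slow trajectory evades our schedule. As $\ell\le rv$, it crosses at most $r$ edges, so it is the image of a trajectory $(x_1,\dots,x_\ell)$ in $\tH$. Call a step $\tau$ \emph{early} if $\tau<\min I(x_\tau)$ and \emph{late} if $\tau>\max I(x_\tau)$. Step $1$ is not late and step $\ell$ is not early. An early step $\tau$ cannot be followed by a late one, since then $I(x_\tau)$ and $I(x_{\tau+1})$ would be disjoint. Hence $\tau\in I(x_\tau)$ for some $\tau$.

As the intruder is not caught, $x_\tau\notin X$, so $x_\tau$ lies in a component $C$ whose schedule is running. The set $N_{\tH}(C)$ is held for the whole of that run. So the lifted trajectory is in $C$ throughout the run, and the original one is in $\varphi(C)$. This contradicts the fact that the schedule on $H[\varphi(C)]$ is winning.
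\end{proof}

\subsection{The recursion}\label{subsec:recursion}

Write $\mathsf{P}(x,g,c)$ for the following statement: \emph{every connected subgraph $H$ of $G$ with at most $x$ vertices has a winning schedule of width at most $g$ and length at most $c|H|$.} Put $\lambda=q/2$.

\begin{lemma}\label{lemma:step}
Suppose $\mathsf{P}(x,g,c)$ holds, where $g\ge v$ and $1\le c\le3$. Then $\mathsf{P}(\lambda x,g+p,(1+q^{-9})c)$ holds. Moreover, for those $H$ that are not slender, the length can be taken to be at most $c|H|$.
\end{lemma}
\begin{proof}
Let $H$ be connected with $m\le\lambda x$ vertices. If $m\le v$, add all its vertices one at a time. Otherwise, take $\tH$, $r$, and $X$ from Proposition~\ref{prop:unfold}. For each component $C$ of $\tH-X$, the graph $H[\varphi(C)]$ is connected and has at most $|C|\le x$ vertices. So it has a winning schedule of width at most $g$ and length $\ell_C\le c|C|$. Then
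\[
|X|+\sum_C\ell_C\le c|\tH|\le4m\le rv.
\]
The result follows from Lemma~\ref{lemma:combine} and Proposition~\ref{prop:unfold}(1).
\end{proof}

Iterating this lemma directly would soon push $c$ above $3$. However, time is lost only on slender graphs, and these have a large scaffold whose vertices cost just one step each. That saving pays for the next $q^4$ iterations.

\begin{theo}\label{theo:technical}
Let $G$ be a graph on $n\ge1$ vertices, of treewidth less than $w$, with no bottom-heavy model of height $h$. Then, for every integer $q\ge32w$,
\[
\s(G)\le2q^{16}+12wh\left(q^4+\left\lceil\frac{\log n}{\log(q/2)}\right\rceil\right).
\]
\end{theo}
\begin{proof}
For integers $j\ge-q^4$, put $g_j=v+2p(j+q^4)$. We prove $\mathsf{P}(\lambda^j,g_j,2)$ by induction on $j$. For $j\le0$ it concerns at most one vertex and is clear. Let $j\ge1$, and let $H$ be a connected subgraph with $m\le\lambda^j$ vertices.

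\smallskip
\textbf{Case 1:} \textsl{$H$ is not slender.} Apply Lemma~\ref{lemma:step} to $\mathsf{P}(\lambda^{j-1},g_{j-1},2)$. We get a winning schedule on $H$ of width at most $g_{j-1}+p\le g_j$ and length at most $2m$.

\smallskip
\textbf{Case 2:} \textsl{$H$ is slender.} Start from $\mathsf{P}(\lambda^{j-q^4},g_{j-q^4},2)$ and apply Lemma~\ref{lemma:step} a total of $q^4$ times. This is allowed, because
\[
2(1+q^{-9})^{q^4}\le2(1+2q^{-5})\le2+q^{-4}\le3.
\]
We obtain $\mathsf{P}(\lambda^j,\,g_j-pq^4,\,2+q^{-4})$. Let $X$ be a $q^4$-scaffold of $H$ with $|X|\ge m/q^4$. Use the last statement on the components of $H-X$, and combine the schedules by Lemma~\ref{lemma:combine} with the identity map. The resulting schedule has width at most $g_j-pq^4+q^4\le g_j$. Its length is at most
\[
|X|+(2+q^{-4})(m-|X|)\le2m+\frac{m}{q^4}-|X|\le2m.
\]

\smallskip
This completes the induction. Take $j=\lceil\log n/\log\lambda\rceil$. By Lemma~\ref{lemma:convert}, each component of $G$ has inspection number at most $g_j+v$, which is the stated bound. The components can be searched one after another.
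\end{proof}

\subsection{Proof of Theorem~\ref{theo:upper}}

Put $w=\tw(G)+1$, $b=\bd(G)$, and $q=\lfloor(\log n)^{1/17}\rfloor$. The second inequality of the theorem is Lemma~\ref{lemma:tw}. All implied constants below are absolute.

Suppose $q\ge32w$. By Lemma~\ref{lemma:barrier}, Theorem~\ref{theo:technical} applies with $h=10b$. Since $q^{16}\le(\log n)^{16/17}$ and $\log(q/2)=\Omega(\log\log n)$, it gives $\s(G)=O(wb\log n/\log\log n)$.

Otherwise, $32w\ge q+1>(\log n)^{1/17}$. By Lemma~\ref{lemma:tw}, $b\ge w/15=\Omega(\log\log n)$. In this case \eqref{eq:trivial} already gives $\s(G)=O(w\log n)=O(wb\log n/\log\log n)$. \qed

\section{Further investigations}\label{sec:further}

Theorems~\ref{theo:lower} and \ref{theo:upper} determine the dependence on $n$. They do not determine the dependence on the boundary number, which lies between linear and quadratic.

\begin{prob}
Is $\s(G)=O(\bd(G)\log n/\log\log n)$ for all graphs $G$ on $n$ vertices?
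\end{prob}

We have not found a characterization of bounded inspection number to replace the one refuted here. Still, the obstacles in Sections~\ref{sec:lower} and \ref{sec:models} are both carried by trees, which suggests the following analog of the excluded forest theorem for pathwidth.

\begin{prob}
Is there a function $f$ such that every graph $G$ with $\s(G)>f(k)$ contains a tree $T$ with $\s(T)>k$?
\end{prob}

One may also hope for an algorithmic substitute.

\begin{prob}
Is there a function $f$ such that, for each fixed $k$, the graphs with $\s(G)\le k$ can be distinguished in polynomial time from those with $\s(G)>f(k)$?
\end{prob}

\end{document}
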